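\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Minimal energy solutions of saturated Schr\"odinger systems]{A short proof that minimal
energy solutions of saturated nonlinear Schr\"odinger systems are semitrivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Confirming a conjecture of Maia, Montefusco and Pellacci, Mandel showed that every minimal energy
  solution of
  \begin{align*}
    -\Delta u+\lambda_1u&=\frac{\alpha u(\alpha u^2+\beta v^2)}{1+s(\alpha u^2+\beta v^2)}
      \qquad\text{in }\R^n,\\
    -\Delta v+\lambda_2v&=\frac{\beta v(\alpha u^2+\beta v^2)}{1+s(\alpha u^2+\beta v^2)}
      \qquad\text{in }\R^n
  \end{align*}
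  has a vanishing component unless $\alpha=\beta$ and $\lambda_1=\lambda_2$. We give a simpler proof
  for all dimensions and all admissible parameters, including the description of the ground states
  in the symmetric case. It rests on one tangent line inequality and needs no existence theory for
  the system. It also shows that, outside the symmetric case, every fully nontrivial solution has
  more energy than each of the two scalar ground states.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the ground states of a model for two light pulses in a saturable medium,
which was studied by Maia, Montefusco and Pellacci \cite{MMP} and then by Mandel \cite{Man}. For
$n\in\N$ and $\alpha,\beta,\lambda_1,\lambda_2,s>0$ the model reads
\begin{equation}\label{system}
  \begin{aligned}
    -\Delta u+\lambda_1u&=\alpha f(Z)u\qquad\text{in }\R^n,\\
    -\Delta v+\lambda_2v&=\beta f(Z)v\qquad\text{in }\R^n,
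  \end{aligned}
  \qquad\quad Z:=\alpha u^2+\beta v^2,\quad f(z):=\frac{z}{1+sz}.
\end{equation}
By a solution we mean a real-valued weak solution in $H^1(\R^n)\times H^1(\R^n)$. Since $f$ is smooth
and bounded on $[0,\infty)$, standard elliptic regularity shows that solutions are of class $C^2$ and
vanish at infinity. They are the critical points of the energy
$$
  I_s(u,v):=\frac12\Big(\|u\|_{\lambda_1}^2+\|v\|_{\lambda_2}^2-\int_{\R^n}G(Z)\Big),
  \qquad G(z):=\int_0^zf=\frac zs-\frac{\ln(1+sz)}{s^2},
$$
where $\|u\|_\lambda^2:=\|\nabla u\|_2^2+\lambda\|u\|_2^2$. A solution is \emph{semitrivial} if exactly
one of its components is nonzero and \emph{fully nontrivial} if both are. A \emph{ground state} is a
solution which has the least energy among all solutions other than $(0,0)$.

\medskip

Semitrivial solutions come from the scalar equations
\begin{equation}\label{scalar}
  -\Delta u+\lambda_1u=\alpha f(\alpha u^2)u\quad\text{in }\R^n,\qquad
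  -\Delta v+\lambda_2v=\beta f(\beta v^2)v\quad\text{in }\R^n.
\end{equation}
For $s<\frac{\alpha}{\lambda_1}$, respectively $s<\frac{\beta}{\lambda_2}$, they have positive radial
solutions $u_s,v_s\in H^1(\R^n)$. As in \cite{Man}, this notation relies on a classical fact:
\begin{itemize}
  \item[(U)] Each equation in \eqref{scalar} has, up to translations, at most one positive solution
  in $H^1(\R^n)$.
\end{itemize}
For $n=1$ this follows from the first integral of the equation. For $n\ge2$ it follows from the radial
symmetry of positive solutions \cite{GNN} and the uniqueness of radial ones \cite{McL}; see also
\cite{ST} for $n\geq 3$. These results apply because, for $h(z):=\alpha f(\alpha z^2)z-\lambda_1z$, the
quotient $zh'(z)/h(z)$ is less than $1$ between $0$ and the positive zero of $h$, and decreases from
$+\infty$ to $1$ beyond that zero. We use (U) only to identify the positive solutions that we find with
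$u_s$ and $v_s$.

\medskip

Let us recall what is known about \eqref{system}. For $n\ge2$ and
$s<\max\{\frac{\alpha}{\lambda_1},\frac{\beta}{\lambda_2}\}$, Maia, Montefusco and Pellacci \cite{MMP}
constructed ground states, and they described them when $\alpha=\beta$ and $\lambda_1=\lambda_2$. They
conjectured that in all other cases ground states are semitrivial, and verified this for
$s\ge\min\{\frac{\alpha}{\lambda_1},\frac{\beta}{\lambda_2}\}$. The conjecture was settled in every
dimension by the following result, which is Theorem~1 of \cite{Man}. (The bifurcation results of that
paper are independent of it and are not discussed here.)

\begin{thm}[Mandel]\label{main}
  Let $n\in\N$, $\alpha,\beta,\lambda_1,\lambda_2>0$ and
  $0<s<\max\{\frac{\alpha}{\lambda_1},\frac{\beta}{\lambda_2}\}$. Then \eqref{system} has a ground
  state, and:
  \begin{itemize}
    \item[(i)] If $(\alpha,\lambda_1)=(\beta,\lambda_2)$, the ground states are precisely the
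    translates of the pairs $(\cos(\theta)u_s,\sin(\theta)v_s)$ with $\theta\in[0,2\pi)$.
    \item[(ii)] If $(\alpha,\lambda_1)\ne(\beta,\lambda_2)$, all ground states are semitrivial.
  \end{itemize}
\end{thm}

The proof in \cite{Man}, which is the only one we know of, first establishes a min-max formula for the
least energy of the system. This step uses results from \cite{MMP}, a rearrangement inequality for
pairs of functions \cite{AL} and the Lagrange multiplier rule. The energy along the ray through an
arbitrary pair $(u,v)$ is then compared with the energies along two semitrivial rays, by a case
distinction, a change of parameter and the concavity of the logarithm. Part (i) is quoted from
\cite{MMP}.

The proof in Section~\ref{sec:proof} exploits the same convexity, but at a solution, where the
comparison becomes an identity: if $(u,v)$ solves \eqref{system}, then for all $t>0$
$$
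  I_s(u,v)-I_s(tu,0)
  =\frac12\int_{\R^n}\Big(G(\alpha t^2u^2)-G(Z)-G'(Z)(\alpha t^2u^2-Z)\Big)\ge0.
$$
So a solution with $u\neq0$ lies above a whole semitrivial ray, and hence above the scalar ground
state. The case of equality gives (i) and (ii) at once. None of the steps listed above is needed. What
remains is a minimization problem for a single function, and there the same inequality takes the place
of the multiplier rule.

The scalar min-max characterization is classical, see for instance \cite{JT}, but we prove it in full.
The compactness argument for it is the scalar case of the one in \cite[Proposition~1]{Man}, combined
with a normalization familiar from the Nehari manifold method \cite{SW}. Inequalities saying that a
solution maximizes the energy over a cone also belong to that method. The idea of freezing the
potential and splitting off a remainder which is nonnegative by convexity is standard in Keller's
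problem for the lowest eigenvalue of a Schr\"odinger operator, see \cite[Section~2.2]{CFL}.

\medskip

Theorem~\ref{main} compares fully nontrivial solutions with the lower of the two scalar ground states.
Our proof treats each component separately and therefore reaches the higher one as well.

\begin{cor}\label{gap}
  Let $(\alpha,\lambda_1)\ne(\beta,\lambda_2)$, $s>0$, and let $(u,v)$ be a fully nontrivial solution
  of \eqref{system}. Then $s<\min\{\frac{\alpha}{\lambda_1},\frac{\beta}{\lambda_2}\}$ and
  $$
    I_s(u,v)>\max\{I_s(u_s,0),I_s(0,v_s)\}.
  $$
\end{cor}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section $n\in\N$ and $\alpha,\beta,\lambda_1,\lambda_2,s>0$ are arbitrary, and all integrals are
taken over $\R^n$. We note that $f=G'$ is strictly increasing with $0\le f<\frac1s$, and that
$0\le G(z)\le\min\{\frac zs,\frac{z^2}2\}$. For $u\in H^1(\R^n)$ we put
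$$
  J(u):=I_s(u,0),\qquad M(u):=\sup_{t>0}J(tu),\qquad c_1:=\inf_{u\ne0}M(u).
$$
The level $c_2$ is defined in the same way from $I_s(0,\cdot)$. We state everything for the first
component; exchanging $(u,\alpha,\lambda_1)$ and $(v,\beta,\lambda_2)$ gives the statements for the
second. We begin with the tangent line inequality.

\begin{prop}\label{tangent}
  Let $u,v\in H^1(\R^n)$ and $Z=\alpha u^2+\beta v^2$ satisfy
  \begin{equation}\label{nehari}
    \|u\|_{\lambda_1}^2+\|v\|_{\lambda_2}^2=\int f(Z)Z,
  \end{equation}
  and set $Q(\phi):=\|\phi\|_{\lambda_1}^2-\alpha\int f(Z)\phi^2$. Then
  \begin{equation}\label{key}
    J(\phi)\le I_s(u,v)+\tfrac12Q(\phi)\qquad\text{for all }\phi\in H^1(\R^n),
  \end{equation}
  with equality if and only if $\alpha\phi^2=Z$ almost everywhere.
\end{prop}
\begin{proof}
  By \eqref{nehari} we have
  $$
    2I_s(u,v)+Q(\phi)-2J(\phi)=\int\Big(G(\alpha\phi^2)-G(Z)-G'(Z)(\alpha\phi^2-Z)\Big),
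  $$
  and $G$ is strictly convex.
\end{proof}

Next we show that $c_1$ is the energy of a scalar solution whenever it is finite.

\begin{prop}\label{onecomp}
  \begin{itemize}
    \item[(a)] If $u\ne0$ and $M(u)<\infty$, then $M(u)=J(\tau u)$ for some $\tau>0$. Moreover,
    $c_1<\infty$ if and only if $s<\frac{\alpha}{\lambda_1}$.
    \item[(b)] If $c_1<\infty$, there is $w\ge0$, $w\ne0$, with $J(w)=M(w)=c_1$.
    \item[(c)] Every such $w$ is a positive solution of the first equation in \eqref{scalar}.
  \end{itemize}
\end{prop}
\begin{proof}
  (a) With $d:=\|u\|_{\lambda_1}^2-\frac\alpha s\|u\|_2^2$ we have
  $$
    2J(tu)=dt^2+\frac1{s^2}\int\ln(1+s\alpha t^2u^2),
  $$
  so $M(u)=\infty$ if $d\ge0$. By dominated convergence, $2J(tu)/t^2$ tends to
  $\|u\|_{\lambda_1}^2>0$ as $t\to0$ and to $d$ as $t\to\infty$. So if $d<0$, then $t\mapsto J(tu)$
  attains a positive maximum. Since $\inf_{u\neq 0}\|\nabla u\|_2/\|u\|_2=0$, functions with $d<0$
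  exist exactly when $\lambda_1<\frac\alpha s$.

  \medskip

  (b) Let $u_k\neq0$ satisfy $M(u_k)\to c_1$. Schwarz symmetrization preserves $\|u_k\|_2$ and
  $\int G(\alpha t^2u_k^2)$ and does not increase $\|\nabla u_k\|_2$, see
  \cite[Section~3.3 and Lemma~7.17]{LL}. Also, $M$ is constant on rays. So we may take $u_k$
  nonnegative, radial and nonincreasing with $\|u_k\|_{\lambda_1}=1$, and then
  $u_k(x)^2\le C|x|^{-n}$. Along a subsequence, $u_k\to w\ge0$ weakly in $H^1(\R^n)$, in
  $L^2_{\rm loc}(\R^n)$ and almost everywhere. For each $t>0$ it follows that
  $G(\alpha t^2u_k^2)\to G(\alpha t^2w^2)$ in $L^1(\R^n)$: on the unit ball because $G$ is Lipschitz,
  and outside it by dominated convergence with majorant $C_t|x|^{-2n}$. Thus
  $$
    t^2-\int G(\alpha t^2w^2)=\lim_{k\to\infty}2J(tu_k)\le2c_1\qquad\text{for all }t>0.
  $$
  This excludes $w=0$ and, as $\|w\|_{\lambda_1}\le1$, gives $M(w)\le c_1$. By (a), a positive
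  multiple of $w$ has the required properties.

  \medskip

  (c) Since $t\mapsto J(tw)$ is maximal at $t=1$, the pair $(w,0)$ satisfies \eqref{nehari}, that is,
  $Q(w)=0$ for the form $Q$ with $Z=\alpha w^2$. If $Q(\phi)<0$ for some $\phi$, then \eqref{key}
  gives $J(t\phi)<c_1$ for all $t>0$, and (a) gives $M(\phi)<c_1$, which is impossible. Hence $w$
  minimizes the quadratic form $Q$, and therefore
  $-\Delta w+\lambda_1w=\alpha f(\alpha w^2)w$. The strong maximum principle yields $w>0$.
\end{proof}

We can now compare an arbitrary solution of the system with the level $c_1$.

\begin{prop}\label{compare}
  Let $(u,v)$ be a solution of \eqref{system} with $u\ne0$. Then $I_s(u,v)\ge c_1$. If equality holds,
  then $u$ and $v$ are constant multiples of a positive solution $w$ of the first equation in
  \eqref{scalar} with $\alpha w^2=Z$, and either $v=0$ or $(\alpha,\lambda_1)=(\beta,\lambda_2)$.
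\end{prop}
\begin{proof}
  Testing the two equations with $u$ and $v$ gives $Q(u)=0$ and \eqref{nehari}. By \eqref{key} we
  have $J(tu)\le I_s(u,v)$ for all $t>0$. Hence, with $\tau$ from Proposition~\ref{onecomp}(a),
  $$
    c_1\le M(u)=J(\tau u)\le I_s(u,v).
  $$
  Suppose that $I_s(u,v)=c_1$. Then $w:=\tau|u|$ satisfies $J(w)=M(w)=c_1$, so it is a positive
  solution by Proposition~\ref{onecomp}(c). Moreover \eqref{key} is an equality for $\phi=\tau u$, so
  $\alpha w^2=Z$. The continuous functions $u/w$ and $v/w$ therefore have constant modulus, and so
  they are constant. If $v\ne0$, we divide the equations in \eqref{system} by $u$ and $v$ and subtract
  them to get
  $$
    \lambda_1-\lambda_2=(\alpha-\beta)f(Z)\qquad\text{in }\R^n.
  $$
  Since $Z$ is positive and integrable, $f(Z)$ is not constant. Thus $\alpha=\beta$ and
  $\lambda_1=\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
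  By Proposition~\ref{onecomp} and the assumption on $s$, the number $c:=\min\{c_1,c_2\}$ is finite and
  is the energy of a semitrivial solution. By Proposition~\ref{compare}, no solution other than
  $(0,0)$ has energy below $c$. So ground states exist and have energy $c$.

  A fully nontrivial ground state satisfies $c_1\le I_s(u,v)=c\le c_1$. Equality then holds in
  Proposition~\ref{compare}, so $(\alpha,\lambda_1)=(\beta,\lambda_2)$. This proves (ii).

  In the situation of (i) we have $u_s=v_s$ and $c=c_1=c_2$, and both \eqref{system} and $I_s$ are
  invariant under translations and under rotations of the vector $(u,v)$. By
  Proposition~\ref{onecomp} and (U), $(u_s,0)$ is a ground state, and hence so are all the pairs listed
  in (i). Conversely, let $(u,v)$ be a ground state, say with $u\ne0$. Proposition~\ref{compare} gives
  $(u,v)=(aw,bw)$ with $a^2+b^2=1$, and $w$ is a translate of $u_s$ by (U).
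\end{proof}

\begin{rem}
  The number of equations plays no role. Consider $-\Delta u_j+\lambda_ju_j=\alpha_jf(Z)u_j$ for
  $j=1,\dots,m$, with $Z=\sum_j\alpha_ju_j^2$ and $0<s<\max_j\alpha_j/\lambda_j$. The same proof shows
  that each nonzero component of a ground state is a constant multiple of $\sqrt Z>0$. Hence all
  nonzero components share the same pair $(\alpha_j,\lambda_j)$.
\end{rem}

\section{Proof of Corollary \ref{gap}}

Applying Proposition~\ref{compare} to each of the two components, we obtain $I_s(u,v)>c_1$ and
$I_s(u,v)>c_2$. In particular both levels are finite. Proposition~\ref{onecomp} and (U) now give
$s<\min\{\frac{\alpha}{\lambda_1},\frac{\beta}{\lambda_2}\}$ as well as $c_1=I_s(u_s,0)$ and
$c_2=I_s(0,v_s)$. \qed

\section{Open problems}

We close with two questions which the argument above does not answer.
\begin{enumerate}
  \item Mandel \cite{Man} asks when $I_s$ has a minimizer on the set of pairs with $u,v\ne0$ and
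  $I_s'(u,v)[(u,0)]=I_s'(u,v)[(0,v)]=0$. The inequality in Proposition~\ref{compare} uses only these
  two identities, so the infimum is at least $\max\{c_1,c_2\}$. For which parameters is it strictly
  larger?
  \item Can the energy excess in Corollary~\ref{gap} be bounded from below in terms of the distance of
  $(u,v)$ from the translates of $(\pm u_s,0)$ and $(0,\pm v_s)$, in the spirit of \cite{CFL}?
\end{enumerate}

\end{document}
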